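\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Pm}{(\mathrm{P}_m)}
\newcommand{\Ps}{(\mathrm{P}^*_m)}

\title[Fontaine's property in arbitrary rank]
{Fontaine's property $\Pm$ in arbitrary rank\\ and at every ramification break}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Fontaine's property characterizes the ramification filtration of a henselian valued field of any rank if transcendental test fields are allowed, and that algebraic test fields do not suffice in rank two. Over a complete discrete valuation field with any residue field of characteristic $p>0$, we determine, for every $m$, the deeply ramified fields into which a given finite separable extension embeds to precision $m$.
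\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field with a non-trivial henselian valuation $v$ of arbitrary rank. Write $K^{\alg}$ for an algebraic closure, $\bar K\subset K^{\alg}$ for the separable closure, $G_K$ for the absolute Galois group and $\Gamma$ for the value group of $K^{\alg}$. This paper determines how much of an extension $L/K$ is forced into a field $E$ by an embedding known only to finite precision.

For a valued extension $E/K$ and $m\in\Gamma$, put $\fa_E^m:=\{x\in\cO_E\mid v(x)\geq m\}$. In rank one we regard $\Gamma$ as a subgroup of $\mathbb R$ and allow all real $m$. An \emph{$m$-approximate embedding} of an algebraic extension $L/K$ into $E$ is an $\cO_K$-algebra homomorphism $\cO_L\to\cO_E/\fa_E^m$. We consider Fontaine's property \cite{Fon} and a variant with more test fields:
\begin{quote}
\begin{itemize}
\item[$\Pm$] \emph{Every algebraic extension $E/K$ which admits an $m$-approximate embedding of $L$ admits a $K$-embedding of $L$.}
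\item[$\Ps$] \emph{The same holds for every henselian valued extension $E/K$.}
\end{itemize}
\end{quote}

On the Galois side, let $(G_K^m)_{0<m\in\Gamma}$ be the non-logarithmic upper ramification filtration. It is due to Abbes and Saito \cite{AS1} for discrete valuations, and to Kato and Thatte \cite{KT}, building on Saito \cite{Sa1}, in general. Let $\bar K_{(m)}$ be the fixed field of $G_K^m$ and put $L_{(m)}:=L\cap\bar K_{(m)}$. If $v$ is discrete, we normalize it by $v(K^\times)=\mathbb Z$ and put $L_{(m+)}:=\bigcap_{m'>m}L_{(m')}$; for irrational $m$ we set $L_{(m)}:=L_{(m+)}$.

For a complete discrete valuation field with perfect residue field, Yoshida \cite[Thm.~1.1]{Yos} recovered this filtration from $\Pm$. He showed that, for $L/K$ finite Galois, the infimum of those $m$ for which $\Pm$ holds is the largest ramification break. Our first result has no hypothesis on the rank or on the residue field, and it involves no infimum.

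\begin{theorem}\label{Main}
Let $0<m\in\Gamma$.

\noindent
$\mathrm{(i)}$ If a finite Galois extension $L/K$ has an $m$-approximate embedding into a henselian valued extension $E/K$, then $L_{(m)}$ has a $K$-embedding into $E$.

\noindent
$\mathrm{(ii)}$ There is a henselian valued extension $E/K$ which admits an $m$-approximate embedding of $\bar K$, and in which the separable closure of $K$ is isomorphic to $\bar K_{(m)}$.

\noindent
Hence a finite Galois extension $L/K$ satisfies $\Ps$ if and only if $L\subset\bar K_{(m)}$.
\end{theorem}

Transcendental test fields cannot be avoided. In rank two, $\Pm$ may hold although $G_K^{m'}$ acts non-trivially on $L$ for some $m'>m$ (Prop.~\ref{example}).

In rank one, a single algebraic test field can be analyzed, and at all breaks rather than only the largest. Suppose that the residue characteristic is $p>0$. We call an algebraic extension $E/K$ \emph{deeply ramified} if its completion $\hat E$ is perfectoid, that is, if the valuation is not discrete and the Frobenius of $\cO_{\hat E}/p$ is surjective.

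\begin{theorem}\label{Second}
Let $K$ have rank one and residue characteristic $p>0$, and let $E/K$ be a deeply ramified algebraic extension.

\noindent
$\mathrm{(i)}$ For a finite Galois extension $L/K$, we have, with $\sup\emptyset=0$,
\[\sup\{m\mid \mathrm{Hom}_{\cO_K}(\cO_L,\cO_E/\fa_E^m)\neq\emptyset\}
=\sup\{0<m\in\Gamma\mid L_{(m)}\subset E\}.\]

\noindent
$\mathrm{(ii)}$ Let $K$ be a complete discrete valuation field, $L/K$ any finite separable extension and $m>1$ a real number. Then $L$ has an $m$-approximate embedding into $E$ if and only if there is a $K$-embedding $z:L\to\bar K$ such that
\[z(L_{(m)})\subset E\quad\text{and}\quad z(L_{(m+)})\subset E^{\mathrm{ur}}.\]
For $0<m\leq1$ the same holds with the second inclusion omitted. The ``only if'' parts hold for every algebraic extension $E/K$.
\end{theorem}

\begin{corollary}\label{Break}
Let $K$ be a complete discrete valuation field with arbitrary residue field $k$ of characteristic $p>0$. Let $L/K$ be a finite separable extension with largest break $c>1$. Then $\Pm$ holds if and only if either $m>c$, or $m=c$ and no finite extension of $k$ has a cyclic extension of degree $p$.
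\end{corollary}

Both theorems rest on a geometric statement. For $m>1$, the normalized models of the Abbes--Saito neighbourhoods of $\Spec\cO_L$ have \emph{smooth} closed fibres, even far below the largest break; a version of this holds in any rank (Thm.~\ref{smooth}). To prove it, we carry a general point of the closed fibre to an arbitrary one by a homomorphism of truncated valuation rings.

Fontaine \cite[Prop.~1.5]{Fon} introduced $\Pm$ to bound the ramification of finite flat group schemes. Yoshida \cite[\S4]{Yos} proved one inequality for imperfect residue fields and left the other open; Theorem \ref{Main}\,(i) follows the Krasner-type argument of Hiranouchi and Taguchi used there. The closest earlier work to Theorem \ref{Second} is that of Suzuki and Yoshida \cite{SY}. For perfect $k$ and Galois $L/K$, they proved Corollary \ref{Break}, and the ``only if'' part of Theorem \ref{Second}\,(ii) at the largest break, by local class field theory. The comparison of Abbes--Saito spaces through truncated valuation rings appears in Hattori \cite{Hat}. The group structure in Proposition \ref{group} is due to Saito \cite{Sa2} at the largest break of a Galois extension; see also \cite{AS2}. The averaging in Lemma \ref{point} is Tate's method \cite{Tate}. We do not treat the groups attached in \cite{KT} to non-principal ideals, and for non-discrete $v$ we do not decide when the left-hand supremum in Theorem \ref{Second}\,(i) is attained.

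Section 2 recalls the filtration and proves Theorem \ref{Main}\,(i). Section 3 contains the smoothness theorem. In Section 4 we deduce Theorem \ref{Main}\,(ii) and give the example in rank two. Section 5 proves Theorem \ref{Second} and Corollary \ref{Break}. The Appendix establishes the property of truncated valuation rings needed in Section 3.

\bigskip\noindent
\emph{Convention and Notation}.
We write $\cO:=\cO_{K^{\alg}}$, and $\bar k$ for its residue field. For a henselian field $E$, we write $\fm_E$ for the maximal ideal, $k_E$ for the residue field, $G_E:=\mathrm{Aut}(E^{\alg}/E)$, $I_E$ for the inertia group and $E^{\mathrm{ur}}$ for the maximal unramified extension. A superscript $h$ denotes henselization. Below, $L/K$ is finite of degree $d$. It is Galois, except that it may be any separable extension when $K$ is a complete discrete valuation field. Unless otherwise stated, $0<m\in\Gamma$.

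\section{The ramification theory of Abbes, Saito, Kato and Thatte}

We begin with the results that we quote. By an \emph{order} we mean a finite free $\cO_K$-subalgebra $B\subset\cO_L$ of rank $d$ which is a complete intersection:
\[B\cong\cO_K[T_1,\dots,T_n]/(f_1,\dots,f_n).\]
Since $B$ is local, a local complete intersection has such a presentation \cite[Tag 07CF]{St}.

\smallskip\noindent
(R1) \emph{The ring $\cO_L$ is the filtered union of its orders} \cite[Thm.~6.2]{KT}. \emph{In the discrete case, $\cO_L$ is itself an order} \cite[Lem.~7.1]{AS1}.

\smallskip
``For large $B$'' means for all orders containing some fixed finite subset of $\cO_L$. Fix $B$, a presentation, and $a\in\cO$ with $v(a)=m$. Let $C$ be the integral closure of $\cO[T,f/a]$ in $K^{\alg}[T]$. Put $\cX=\cX^m:=\Spec C$, and let $Z=Z^m$ be its closed fibre. The functions $y_i:=f_i/a$ define a dominant morphism $y:\cX\to\bA^n_{\cO}$. The reduced fibre theorem (\cite[Thm.~2.1$'$]{BLR}, as used in \cite{Sa1}) gives the following.

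\smallskip\noindent
(R2) \emph{The scheme $\cX$ is flat and finitely presented over $\cO$, and $Z$ is reduced. The formation of $\cX$ commutes with passage to an algebraically closed valued extension $\Omega/K^{\alg}$; in particular $\cX_\Omega:=\cX\otimes\cO_\Omega$ is normal.}

\smallskip
The group $G_K$ acts on $\cX$, and
\[\cX(\cO_\Omega)=\{x\in\cO_\Omega^n\mid v(f_i(x))\geq m\text{ for all }i\}.\]
We write $\bar x$ for the reduction of such a point to the closed fibre. The points with coordinates in a subfield $E$ are the lifts of the homomorphisms $B\to\cO_E/\fa_E^m$. The zeros of $f$ form the set $F(L):=\mathrm{Hom}_K(L,\bar K)$. Let $Z_0\subset Z(\bar k)$ be the fibre of $y$ over $0$.

\smallskip\noindent
(R3) \emph{The map $F(L)\to\pi_0(Z)$ is surjective and functorial in $B$. For large $B$ it identifies $\pi_0(Z)$ with $F(L)/G_K^m=F(L_{(m)})$} (\cite[\S3]{AS1}, \cite[\S3]{Sa1}, \cite[\S\S4--7]{KT}).

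\smallskip\noindent
(R4) \emph{In the discrete case, with $B=\cO_L$, reduction identifies $Z_0$ with $F(L_{(m+)})$. The breaks of $L/K$ are rational and finite in number. The field $L_{(m)}$ is the maximal unramified subextension for $0<m\leq1$, and $L_{(1+)}$ is the maximal tame subextension} (\cite{AS1}, \cite[\S1]{AS2}, \cite{Sa1}).

\smallskip
We also need the local structure of $y$. Each $T_j$ satisfies a monic equation of degree $d$ in $B$, so $y:Z\to\bA^n_{\bar k}$ is finite. Let $\zeta\in Z(\bar k)$. By Zariski's main theorem,
\[\cO^h_{\bA^n,y(\zeta)}\longrightarrow\cO^h_{\cX,\zeta}\]
is a finite injection of normal domains. Denote its degree by $\delta(\zeta)$. By lying-over, every $\cO$-point of $\bA^n$ through $y(\zeta)$ lifts to one through $\zeta$.

There are an \'etale neighbourhood $U$ of $y(\zeta)$ and an open subscheme $W\subset\cX\times_{\bA^n}U$, finite over $U$, whose only point over $y(\zeta)$ is $\zeta$. We may take $U$ integral. The generic degree of $W\to U$ is then $\delta(\zeta)$, so $\delta$ is unchanged by extension to $\Omega$. For every $\bar k$-point $w$ of the closed fibre of $U$ we have
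\begin{equation}\label{sum}
\delta(\zeta)=\sum_{\zeta'\in W,\ \zeta'\mapsto w}\delta(\zeta').
\end{equation}
In particular, $\delta\leq\delta(\zeta)$ near $\zeta$.

\begin{remark}
One may take (R3) as the definition of $G_K^m$. We recall why the subgroups it defines at finite level are compatible with quotients. Let $M\subset L$ be Galois over $K$. By (R1) for $L/M$, there are arbitrarily large orders $B\subset\cO_M$ and $B'=B[T'_1,\dots,T'_l]/(g_1,\dots,g_l)\subset\cO_L$. As above, $\cX'\to\cX\times\bA^l$ is finite on closed fibres and induces finite injections of henselian local rings. So each connected component of $Z'$ maps onto one of $Z\times\bA^l$. Moreover, for $z\in F(M)$, each point over $(\bar z,0)$ is the reduction of an embedding extending $z$.
\end{remark}

The following proposition contains Theorem \ref{Main}\,(i).

\begin{proposition}\label{easy}
If $L$ has an $m$-approximate embedding into a henselian valued extension $E/K$, then $L_{(m)}$ has a $K$-embedding into $E$.
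\end{proposition}
\begin{proof}
Take $B$ large and $\Omega=E^{\alg}$. The approximate embedding lifts to a point $x\in\cX(\cO_\Omega)$ with coordinates in $E$. The connected component of $\bar x$ is stable under $G_E$. By (R3), $G_E$ fixes an element of $F(L_{(m)})$.
\end{proof}

The next lemma says that the components of $Z$ have small diameter.

\begin{lemma}\label{diameter}
Let $b\in\cO$ with $0<v(b)\leq m/d$, and let $x\in\cX(\cO)$. Then $(T_j-x_j)/b\in\cO_{\cX,\bar x}$ for all $j$. Hence $x$ modulo $b$ depends only on the connected component of $\bar x$.
\end{lemma}
\begin{proof}
Put $g=(T_j-x_j)/b$. Take a monic $h\in\cO_K[X]$ of degree $d$ with $h(T_j)\in(f)$. Then $h(x_j+bg)-h(x_j)\in aC$. The left side is a polynomial in $g$ over $\cO$, without constant term, whose leading coefficient has value at most $m$. Divide by a coefficient of least value. We get an equation for $g$ over the normal local domain $\cO_{\cX,\bar x}$ in which some coefficient is a unit. By \cite[Thm.~67]{Kap}, this ring contains $g$ or $g^{-1}$. The latter is impossible since $g(x)=0$. It follows that $x$ modulo $b$ is a locally constant function of $\bar x$.
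\end{proof}

When $\cO_L$ is not finitely generated, a large order replaces it with a small loss.

\begin{lemma}\label{loss}
Suppose that $L=K(\alpha)$ with $\alpha\in\cO_L$ and $v(\mathrm{disc}(\alpha))\leq Nm$ for some integer $N$. Let $j\geq3$ be an integer and $r=m-2m/j$. For large $B$, and for every valued extension $E/K$, the reduction modulo $\fa_E^r$ of any $\cO_K$-homomorphism $B\to\cO_E/\fa_E^m$ extends to $\cO_L$.
\end{lemma}
\begin{proof}
We claim that for large $B$, each $b\in\cO_L$ satisfies $eb\in B$ for some $e\in\cO_K$ with $v(e)\leq m/j$. Start with $B_0=\cO_K[\alpha]$. If the claim fails for $B_0$ and $b$, the determinant of the inclusion of free modules $B_0\subset B_0[b]$ has value greater than $m/j$. Replacing $B_0$ by $B_0[b]$ then lowers the value of the discriminant by more than $2m/j$. This can happen only finitely often, which proves the claim.

Lift the given homomorphism to an $\cO_K$-linear map $B\to\cO_E$ with $1\mapsto1$, and extend it to a $K$-linear map $\lambda:L\to E$. By the claim,
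\[v(\lambda(bb')-\lambda(b)\lambda(b'))\geq r>0\qquad(b,b'\in\cO_L).\]
If $v(\lambda(b))<0$, induction gives $v(\lambda(b^i))=iv(\lambda(b))$ for all $i$. This contradicts a monic equation for $b$. Thus $\lambda(\cO_L)\subset\cO_E$, and $\lambda$ induces the required extension.
\end{proof}

\section{Smoothness of the closed fibre}

Consider the following condition on $L/K$ and $m$:
\begin{quote}
\begin{itemize}
\item[(H)] \emph{There are an integer $N\geq\max(d,2)$ and elements $\alpha,\varpi\in\cO_L$ such that $L=K(\alpha)$, $v(\mathrm{disc}(\alpha))\leq Nm$,
\[m/N\leq v(\varpi)\leq m-m/N,\]
and some positive power of $\varpi$ lies in $\cO_K\smallsetminus\fa_K^m$.}
\end{itemize}
\end{quote}
In rank one, (H) holds as soon as $K$ has an element $\pi$ with $0<v(\pi)<m$. In the discrete case it therefore holds for all $m>1$.

\begin{theorem}\label{smooth}
Assume $\mathrm{(H)}$. For large $B$, the scheme $\cX$ is smooth over $\cO$ at every point of $Z$, and $\delta$ is constant on $Z(\bar k)$.
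\end{theorem}

Put $r:=m-m/(2N)$. Let $\Omega$ be a $|K|^+$-saturated elementary extension of the valued field $K^{\alg}$, with residue field $\kappa$. Put $R:=\cO_\Omega/\fa_\Omega^r$, and let $R_0\subset R$ be the image of $\cO$. Non-zero elements of $R$ have well-defined values; we give $0$ the value $r$.

Take $B$ containing $\varpi$ and large enough for Lemma \ref{loss} with $j=4N$. Every $x\in\cX(\cO_\Omega)$ then gives a homomorphism $\phi_x:\cO_L\to R$ with $T\mapsto x$. If $x\in\cX(\cO)$, we take $\phi_x$ with values in $R_0$. The last requirement in (H) gives $v(\phi_x(\varpi))=v(\varpi)$. So Proposition \ref{homogeneous} of the Appendix yields the following.

\smallskip\noindent
$(*)$ \emph{For $x\in\cX(\cO)$ and $x'\in\cX(\cO_\Omega)$, there is a value-preserving $\cO_K$-homomorphism $\psi:R_0\to R$ with $\psi(x)=x'$ in $R^n$.}

\smallskip
Let $\bar\psi:\bar k\to\kappa$ be the induced map. Choose $b\in\cO$ of value $m/N$. Both $b$ and $a/b$ have value less than $r$. Let $b',a'\in\cO_\Omega$ lift $\psi(b),\psi(a/b)$ respectively. Then $a'b'/a$ is a unit; let $\varepsilon\in\kappa^\times$ be its residue.

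\begin{lemma}\label{transport}
Let $x,x',\psi$ be as in $(*)$, and suppose that $\cX$ is smooth at $\bar x$. Then there are a smooth $\cO_\Omega$-scheme $Y$ and a morphism $\theta:Y\to\cX_\Omega$ with the following properties. The closed fibre of $Y$ is the base change by $\bar\psi$ of an open neighbourhood of $\bar x$ in $Z$. On this fibre, writing a superscript $\psi$ for base change, we have
\[\theta(\bar x^\psi)=\bar x',\qquad y\circ\theta=y(\bar x')+\varepsilon\,(y-y(\bar x))^\psi.\]
\end{lemma}
\begin{proof}
By Lemma \ref{diameter}, $\bar x$ has a smooth affine neighbourhood $\Spec S$ in $\cX$ with $g:=(T-x)/b\in S^n$. Put $P:=y-y(x)\in S^n$. Write $f(T+H)=\sum_\nu f_\nu(T)H^\nu$, where $f_\nu\in\cO_K[T]^n$. Since $S$ is flat, we can divide by $b$ and obtain
\begin{equation}\label{taylor}
\sum_{|\nu|\geq1}f_\nu(x)\,b^{|\nu|-1}g^\nu=(a/b)P.
\end{equation}

Lift the smooth $R$-algebra $S\otimes_{\cO,\psi}R$ to a smooth $\cO_\Omega$-algebra $S'$ \cite[Tag 07M8]{St}, and put $Y:=\Spec S'$. The section $x$ gives an $R$-point of $Y$. By Hensel's lemma it lifts to a section $s:S'\to\cO_\Omega$. Choose lifts $g',P'\in S'^n$ of $g,P$ with $s(g')=0$.

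Since $\psi(f_\nu(x))=f_\nu(x')$, equation \eqref{taylor} holds modulo $\fa_\Omega^rS'$ with $x',b',g',a',P'$ in place of $x,b,g,a/b,P$. As $v(a')<r$, the error can be absorbed into $P'$. Multiplying by $b'$, we get an exact identity
\[f(x'+b'g')-f(x')=a'b'P'',\qquad P''\equiv P'\pmod{\fm_\Omega S'}.\]
So $T\mapsto x'+b'g'$ defines a homomorphism $\cO_\Omega[T,f/a]\to S'$. The smooth algebra $S'$ is integrally closed in $S'\otimes\Omega$ \cite[Tag 03GG]{St}. Hence the homomorphism extends to the integral closure and gives $\theta$. We have $\theta\circ s=x'$, and the last identity gives the formula for $y\circ\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\zeta'\in Z(\bar k)$. Since $Z$ is reduced, its smooth locus is dense, and $\cX$ is smooth there by (R2). By \eqref{sum}, there is a smooth point $\zeta$ with $\delta(\zeta)\leq\delta(\zeta')$. Lift $\zeta,\zeta'$ to $x,x'\in\cX(\cO)$ and apply $(*)$ and Lemma \ref{transport}. We get local homomorphisms of normal domains over $\cO_\Omega$,
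\[\cO^h_{\bA^n,y(\zeta')}\longrightarrow\cO^h_{\cX_\Omega,\zeta'}\longrightarrow\cO^h_{Y,\zeta^\psi}.\]

A quasi-finite morphism between smooth varieties of the same dimension is flat. By the fibrewise criterion, $y$ is therefore flat at $\zeta$, and $y\circ\theta$ is flat and quasi-finite at $\zeta^\psi$. Their local degrees are the lengths of their fibres at these points, and these lengths agree by Lemma \ref{transport}. So the composite above is finite free of rank $\delta(\zeta)$.

The second arrow is thus finite. It is injective, since its kernel is a prime lying over $0$. Its degree is $\delta(\zeta)/\delta(\zeta')\leq1$. By normality it is an isomorphism. Hence $Z$, and therefore $\cX$, is smooth at $\zeta'$.

Now that all points are smooth, the same argument shows that $\delta(\zeta')$ divides $\delta(\zeta)$ for any two points. Thus $\delta$ is constant.
\end{proof}

\section{Ramification theory via $\Ps$}

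In this section we fix $m$. Call a henselian valued extension $E/K$ \emph{bounded} if every irreducible separable polynomial over $K$ with a root in $E$ has a root in $\bar K_{(m)}$. Call an $\cO_K$-algebra \emph{realizable} if it has an $\cO_K$-homomorphism to $\cO_E/\fa_E^m$ for some bounded $E$. We use two observations.

\smallskip\noindent
(a) A filtered union of realizable algebras is realizable. Indeed, take the ultraproduct of the corresponding fields along an ultrafilter containing the final segments of the index set. It is henselian and bounded.

\smallskip\noindent
(b) Let $E$ be bounded. Suppose that a valuation of a rational function field $E^{\alg}(T)$ extends $v$ and is invariant under $G_E$. Then the henselization $E'$ of $E(T)$ is bounded. Indeed, for each finite Galois extension $M/E$, the valuation of $E(T)$ extends uniquely to $M(T)$. So $E'\otimes_EM$ is a field, and $E$ is separably closed in $E'$.

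\begin{proposition}\label{realize}
If $L/K$ is Galois and satisfies $\mathrm{(H)}$, then $\cO_L$ is realizable.
\end{proposition}
\begin{proof}
By (a) it suffices to treat large $B$. By Theorem \ref{smooth}, a connected component of $Z$ is irreducible. Let $\eta$ be its generic point. The ring $\cO_{\cX,\eta}$ is essentially \'etale over a Gauss valuation ring, so it is a valuation ring of $K^{\alg}(T)$. By (R3) it is stable under the absolute Galois group of $L_{(m)}$. By (b), the henselization $E$ of $L_{(m)}(T)$ is bounded. Since $T_j$ and $f_j/a$ lie in $\cO_{\cX,\eta}$, we obtain $B\to\cO_E/\fa_E^m$.
\end{proof}

To remove (H), we use a theorem of Gabber \cite[Thm.~A.3]{KST}. Let $V\subset V'$ be valuation rings of characteristic $p$ whose extension of fraction fields is purely inseparable of degree $p$, with $V'$ dominating $V$. Then $V'$ is a filtered union of $V$-algebras of the form $V[X]/(X^p-c)$.

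\begin{proof}[Proof of Theorem \ref{Main}\,$\mathrm{(ii)}$]
By Proposition \ref{easy}, it is enough to show that $\cO_{\bar K}$ is realizable. By (a), it is enough to realize $\cO_L$ for all sufficiently large finite Galois extensions $L/K$.

We choose a prime $\fp\subset\fa_K^m$ of $\cO_K$ as follows. If $\fa_K^m$ is prime, put $\fp:=\fa_K^m$. Otherwise there is $\pi\in\cO_K$ with $m/2\leq v(\pi)<m$, and we put $\fp:=\bigcap_j\pi^j\cO_K$. In this second case we assume that $L$ contains $\varpi:=\pi^{1/\ell}$, where $\ell\geq2$ is invertible in $\cO_K$.

The valuation ring $(\cO_K)_\fp$ is henselian. Let $L_0/K$ be the maximal subextension of $L$ which is unramified for it. Then $L_0=K(\alpha)$ with $\alpha\in\cO_{L_0}$ and $\mathrm{disc}(\alpha)\notin\fp$.

We claim that $\cO_{L_0}$ is realizable. In the first case, all powers of $\mathrm{disc}(\alpha)$ have value less than $m$. Lemma \ref{diameter}, applied to $\cO_K[\alpha]$, shows that the conjugates of $\alpha$ lie in distinct components. So $L_0\subset\bar K_{(m)}$, and $E=L_0$ works. In the second case, $\varpi\in L_0$ and $L_0$ satisfies (H), so Proposition \ref{realize} applies.

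The ideal $\fp\cO_{L_0}$ is the prime over $\fp$, and it is killed by any $m$-approximate embedding. Thus the valuation ring $\cO_{L_0}/\fp\cO_{L_0}$ is realizable. The quotient of $\cO_L$ by its prime over $\fp$ is the valuation ring of a finite purely inseparable extension of the fraction field of this ring. If that extension is trivial, we are done. Otherwise its characteristic $p$ lies in $\fp$, so $v(p)\geq m$.

By Gabber's theorem, (a) and induction, it remains to realize $V[X]/(X^p-c)$, given $\phi:V\to\cO_E/\fa_E^m$ with $E$ bounded. Lift $\phi(c)$ to $\tilde c\in\cO_E$, and let $\gamma\in E^{\alg}$ be a $p$th root of $\tilde c$. The disc $v(t-\gamma)\geq m/p$ is $G_E$-stable, since $v(p)/(p-1)\geq m/p$. Its Gauss valuation satisfies $v(t^p-\tilde c)\geq m$. Now apply (b) and send $X$ to $t$.
\end{proof}

With algebraic test fields only, the characterization fails.

\begin{proposition}\label{example}
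There are a henselian field $K$ of rank two, a cyclic extension $L/K$, and $0<m<m'$ in $\Gamma$ such that $\Pm$ holds but $L\not\subset\bar K_{(m')}$.
\end{proposition}
\begin{proof}
Let $k_0$ be an algebraically closed field of characteristic $p>0$ with a valuation of rank one and value group $\Delta$. Put $K:=\bigcup_{p\nmid j}k_0((s^{1/j}))$. Let $w$ be the $s$-adic valuation, and let $v$ be the composite valuation, with lexicographic value group $\mathbb Z_{(p)}\times\Delta$. Let $L=K(\alpha)$ with $\alpha^p-\alpha=s^{-1}$. We show that for \emph{every} $m\in\{1\}\times\Delta$, the property $\Pm$ holds and $L\not\subset\bar K_{(m)}$.

Let $\phi$ be an $m$-approximate embedding into an algebraic extension $E$. For $\beta\in\mathbb Z_{(p)}$ with $1/p<\beta<1$, write a lift of $\phi(s^\beta\alpha)$ as $s^\beta\xi_\beta$. The minimal polynomial of $s^\beta\alpha$ gives
\[w(\xi_\beta^p-\xi_\beta-s^{-1})\geq1-p\beta.\]
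Fix one such exponent $\beta_0$ and put $\xi=\xi_{\beta_0}$. For $\beta<\beta_0$, linearity gives $w(\xi_\beta-\xi)\geq1-\beta_0>0$. Let $\beta$ tend to $1/p$. Since $w(E^\times)\subset\mathbb Q$, we get $w(\xi^p-\xi-s^{-1})\geq0$. The residue field $k_0$ is algebraically closed, so $\alpha\in E$ by Hensel's lemma. This proves $\Pm$.

Next, give $K(t)$ the lexicographic value group $\mathbb Z_{(p)}\times\mathbb Z\times\Delta$, with $v(t)=(0,1,0)$. Put $E:=K(t)^h(\xi)$, where $\xi^p-\xi=s^{-1}+t^{-1}$. Every non-zero $\mathbb F_p$-combination of $s^{-1}$ and $t^{-1}$ has a negative value not divisible by $p$. By Artin--Schreier theory, $L$ does not embed into $E$. On the other hand,
\[\cO_L=\cO_K\oplus\bigoplus_{0<i<p}\{b\alpha^i\mid b\in K,\ w(b)>i/p\},\]
so the $K$-linear map $\alpha^i\mapsto\xi^i$ $(0\leq i<p)$ sends $\cO_L$ into $\cO_E$. On a product of $b\alpha^i$ and $b'\alpha^j$ in $\cO_L$ it is multiplicative, except for an error $bb't^{-1}\xi^{i+j-p}$ when $i+j\geq p$. The value of this error has first coordinate greater than $1$. We therefore have an $m$-approximate embedding, and $L\not\subset\bar K_{(m)}$ by Proposition \ref{easy}.
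\end{proof}

\section{Ramification breaks}

In this section $K$ has rank one and residue characteristic $p>0$.

\subsection{Deeply ramified test fields}

We use almost purity in the following form \cite[\S6.6]{GR}. If $E'$ is a finite extension of a perfectoid field and $\epsilon>0$, then some $\lambda\in E'$ has trace $1$ and $v(\lambda)\geq-\epsilon$.

\begin{lemma}\label{point}
Let $E/K$ be deeply ramified. If $G_E$ fixes a point $\zeta\in Z(\bar k)$ at which $\cX$ is smooth, then there is an $\cO_K$-homomorphism $B\to\cO_E/\fa_E^m$.
\end{lemma}
\begin{proof}
Completion changes neither $G_E$ nor $\cO_E/\fa_E^m$, so we replace $E$ by $\hat E$. By (R2), there is a finite Galois extension $E'/E$, with group $G$, over which $\cX$ and $\zeta$ are defined. The model over $\cO_{E'}$ is the integral closure of $\cO_{E'}[T,f/a]$ in $E'[T]$, so $G$ acts on it.

\'Etale coordinates identify the set of $\cO_{E'}$-points reducing to $\zeta$ with $\fm_{E'}^{\oplus n}$. The action of $\sigma\in G$ on this set is given by power series with integral coefficients:
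\[\sigma*u=b_\sigma+A_\sigma\sigma(u)+(\text{terms of degree}\geq2\text{ in }\sigma(u)).\]
Choose $\rho>0$ with $v(b_\sigma)\geq\rho$ for all $\sigma$. Then $b_{\sigma\tau}\equiv b_\sigma+A_\sigma\sigma(b_\tau)$ modulo $\fa_{E'}^{2\rho}$. Take $\lambda$ of trace $1$ with $v(\lambda)\geq-\rho/4$, and put $u':=\sum_\tau\tau(\lambda)b_\tau$. Then $v(u')\geq3\rho/4$, and
\[\sigma*u'\equiv b_\sigma+\sum_\tau\sigma\tau(\lambda)(b_{\sigma\tau}-b_\sigma)=u'\pmod{\fa_{E'}^{3\rho/2}}.\]
Move the origin to $u'$ and repeat with $3\rho/2$ in place of $\rho$. The process converges to a $G$-fixed point. Its $T$-coordinates lie in $\cO_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Second}\,$\mathrm{(i)}$, and of $\mathrm{(ii)}$ for $m\leq1$]
Proposition \ref{easy} gives one direction. For the other, suppose that $L_{(m)}$ embeds into $E$.

If $v$ is discrete and $m\leq1$, then $L_{(m)}$ is the maximal unramified subextension, so its residue field maps to $\cO_E/\fa_E^1$. The Frobenius of this ring is surjective. The map therefore extends, one $p$th root at a time, to the purely inseparable extension $k_L$. This gives $\cO_L\to k_L\to\cO_E/\fa_E^m$.

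In all other cases there is $\pi\in K$ with $0<v(\pi)<m$. Take $m'\in\Gamma$ with $v(\pi)<m'<m$, and take $B$ large. By (R3), $G_E$ stabilizes a connected component of $Z^m$. The equivariant map $Z^m\to Z^{m'}$ lands in the finite fibre of $y$ over $0$. So it contracts this component to a $G_E$-fixed point. Theorem \ref{smooth} and Lemma \ref{point} give $B\to\cO_E/\fa_E^{m'}$. By Lemma \ref{loss}, $L$ has an $r$-approximate embedding into $E$ for every $r<m'$. Finally let $m'$ tend to $m$.
\end{proof}

Some hypothesis on $E$ is needed. For example, let $v$ be discrete, $L/K$ totally ramified and cyclic of degree $p$, and $E=K$. Then the left side in Theorem \ref{Second}\,(i) is $1$, and the right side is larger. On the other hand, deeply ramified fields exist in every position relative to a given extension.

\begin{lemma}\label{exist}
Let $E_0/K$ be finite and $M/E_0$ finite Galois. There is a deeply ramified algebraic extension $E/E_0$ with $E\cap M=E_0$.
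\end{lemma}
\begin{proof}
Take $E\subset K^{\alg}$ maximal with $E\cap M=E_0$. Lift the elements of $\Gal(M/E_0)$ to $G_E$. By maximality, $E$ is the fixed field of these lifts. So $E$ is perfect and $G_E$ is topologically finitely generated. Also, $E$ has no proper extension of degree prime to $[M:E_0]$, so its valuation is not discrete. This settles the case of characteristic $p$.

In characteristic $0$, the group $E^\times/E^{\times p}=H^1(G_E,\mu_p)$ is finite. Let $t\in\cO_E$. We can then find $b,b'\in E$ with $0<v(b)<v(b')<v(p)/(2p)$ and a unit $u$ such that $1+b^pt=u^p(1+b'^pt)$. It follows that
\[t(b-ub')^p\equiv(u-1)^p\pmod p.\]
Hence every $t\in\cO_E$ is a $p$th power modulo $\fa_E^{v(p)/2}$. Choose $e\in E$ with $0<pv(e)\leq v(p)/2$, write $t=\beta^p+e^pt_1$, and repeat with $t_1$. After finitely many steps, $t$ is seen to be a $p$th power modulo $p$.
\end{proof}

\subsection{The closed fibre at a break}

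Now let $K$ be a complete discrete valuation field, $B=\cO_L$, and $m>1$ rational. Fix $z\in F(L)$ and put $o:=\bar z\in Z_0$. Let $Z^\circ$ be the connected component of $o$, and let $A$ be its perfection.

\begin{proposition}\label{group}
$\mathrm{(i)}$ Two morphisms from a connected reduced $\bar k$-scheme to $Z$ are equal if they have the same composite with $y$ and agree at one geometric point.

\noindent
$\mathrm{(ii)}$ The scheme $A$ is a commutative group scheme over $\bar k$, killed by $p$, with origin $o$, such that $y:A\to\mathbb G_a^n$ is a homomorphism.
\end{proposition}
\begin{proof}
(i) Since $\delta$ is constant, \eqref{sum} shows that $W\to U$ is bijective on the $\bar k$-points of the closed fibres. So the diagonal is an open and closed subset of $Z\times_{\bA^n}Z$, which gives (i).

(ii) We use the notation of Section 3 and identify $L$ with $z(L)$. By saturation, $Z^\circ$ has a $\kappa$-point $\eta$ which is generic over $\bar k$. Lift it to $x'\in\cX(\cO_\Omega)$, and take $\psi$ as in $(*)$ with $x=z$. We first arrange that $\psi(\beta)/\beta$ has residue $1$ for all $\beta\in\cO$ with $v(\beta)<r$.

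This holds for units of $\cO_L$, since the $T_j$ are constant on $Z^\circ$. It also holds for a uniformizer $\pi_L$. Indeed, lift $\pi_L$ to $\Pi\in\cO_K[T]$, and let $e$ be the ramification index. Since $m>1$, the function $(\Pi/\pi_L)^e$ lies in $C$ and reduces to $1$ on $Z^\circ$. So $\Pi/\pi_L$ lies in $C$ and is constant on $Z^\circ$, equal to its value $1$ at $o$.

Thus $\bar\psi$ is an automorphism of $\bar k$ over $k_L$. Composing $\psi$ with an element of $G_L$, we make it the identity. The residue of $\psi(\beta)/\beta$ then depends only on $v(\beta)$, and defines a character of $\mathbb Q/v(L^\times)$. Every such character comes from an element of $I_L$, so a second composition makes it trivial.

Now $\varepsilon=1$. Lemma \ref{transport} gives a rational self-map $\theta$ of $Z^\circ_\kappa$, defined at $o$, with $\theta(o)=\eta$ and $y\circ\theta=y+y(\eta)$. It is a morphism, because $Z^\circ_\kappa$ is normal and $y$ is finite. By (i) it is invariant under $\mathrm{Aut}(\kappa/\bar k(\eta))$, hence defined over the perfect closure of $\bar k(\eta)$. By normality and finiteness again, it extends to a morphism $\mu:A\times A\to A$ with
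\[y(\mu(\zeta,\zeta'))=y(\zeta)+y(\zeta'),\qquad\mu(\zeta,o)=\zeta.\]
Commutativity, associativity and the identity $p\zeta=o$ follow from (i). The last of these provides inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Second}\,$\mathrm{(ii)}$ for $m>1$]
An irrational $m$ lies in an interval with rational end points which contains no break. By monotonicity we may therefore assume $m$ rational. By (R3) and (R4), the condition on $z$ says that $G_E$ stabilizes $Z^\circ$ and that $I_E$ fixes $o$. The map $y$ is equivariant when its target is identified with $(\fa^m/\fm\fa^m)^{\oplus n}$, the ideals being those of $\cO$. An element $\sigma\in I_E$ acts on this space through the residue of $\sigma(a)/a$.

Let $E$ be any algebraic extension, and let $x\in\cX(\cO)$ have coordinates in $E$. Then $G_E$ fixes $\bar x$ and stabilizes its component. If $y(\bar x)=0$, then $\bar x=\bar z$ for some $z$, and we are done. Otherwise $m=v(f_i(x))\in v(E^\times)$ for some $i$, so $I_E$ acts trivially on the target of $y$. By Proposition \ref{group}\,(i), it acts trivially on the component of $\bar x$. Any $z$ reducing into this component has the required property.

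Conversely, let $z$ satisfy the condition. For $\sigma\in G_E$, put $\sigma\cdot\zeta:=\sigma(\zeta)-\sigma(o)$. By Proposition \ref{group}\,(i), this defines a continuous semilinear action on $A$ by group automorphisms. For the same reason, $I_E$ acts through a finite cyclic group of order prime to $p$. The subgroup $A^{I_E}$ is the image of the averaging projector, so it is connected. Moreover
\begin{equation}\label{cocycle}
\sigma\longmapsto\sigma(o)
\end{equation}
is a cocycle of $G_E/I_E$ with values in $(\ker y)^{I_E}\subset A^{I_E}(\bar k)$.

If $E$ is deeply ramified, then $k_E$ is perfect, and $A^{I_E}$ descends to the perfection of a connected unipotent group over $k_E$. Such a group is a successive extension of additive groups, so its $H^1$ vanishes. Hence \eqref{cocycle} is a coboundary, which means that $G_E$ fixes a point of $Z^\circ(\bar k)$. Theorem \ref{smooth} and Lemma \ref{point} finish the proof.
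\end{proof}

\begin{proof}[Proof of Corollary \ref{Break}]
For $m>c$, apply Proposition \ref{easy}. Let $M$ be the Galois closure of $L/K$, and let $P$ be the image of $G_K^c$ in $\Gal(M/K)$. It is a non-trivial normal $p$-subgroup of the inertia group. Put $H_0:=P\cap\Gal(M/L)$. The stabilizers in $P$ of the points of $F(L)$ all have order $|H_0|<|P|$. Choose $H$ with $H_0\subset H\subset P$ and $[H:H_0]=p$. Then $H_0$ is normal in $H$, and $H$ has no fixed point in $F(L)$.

By Lemma \ref{exist}, there is a deeply ramified $E$ such that $G_E$ has image $H$. Then $L$ does not embed into $E$, while $L_{(c)}\subset E$. By Theorem \ref{Second}\,(ii), $\Pm$ fails for $m<c$.

Now let $m=c$, so that $Z_0=F(L)$. The condition on $k$ says that $G_k$ has order prime to $p$. Suppose that it holds, and that $L$ has a $c$-approximate embedding into an algebraic extension $E$. Take $z$ as in Theorem \ref{Second}\,(ii). The cocycle \eqref{cocycle} is a coboundary already in the finite $p$-group $(\ker y)^{I_E}$. So $G_E$ fixes a point of $F(L)$, and $(\mathrm P_c)$ holds.

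Suppose instead that $p$ divides the order of $G_k$. Since $G_k$ is torsion-free, $p$ divides the order of each open subgroup. So there are finite unramified extensions $K_2\supset K_1\supset M^H$ with $K_2/K_1$ cyclic of degree $p$. We have $\Gal(MK_2/K_1)=H\times\mathbb Z/p$, with inertia group $H$. Let $E_0$ be the fixed field of the graph of $H\to H/H_0\cong\mathbb Z/p$, and apply Lemma \ref{exist} to $MK_2/E_0$. For the resulting field $E$, the image of $G_E$ in $\Gal(M/K)$ is $H$, and the image of $I_E$ lies in $H_0$. Thus $L_{(c)}\subset E$ and $L\subset E^{\mathrm{ur}}$, but $L$ does not embed into $E$. By Theorem \ref{Second}\,(ii), $(\mathrm P_c)$ fails.
\end{proof}

\section{Appendix}

Here we prove the statement behind $(*)$. From the earlier sections we use only (R1). The method is that of Robinson's model completeness theorem for algebraically closed non-trivially valued fields \cite{Rob}, and we also use that theorem.

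Let $0<r\in\Gamma$, and let $\Omega$ be a $|K|^+$-saturated elementary extension of $K^{\alg}$. Put $R=\cO_\Omega/\fa_\Omega^r$, with maximal ideal $\fm_R$, and let $R_0$ be the image of $\cO$. A homomorphism $\phi$ from a valuation ring to $R$ \emph{preserves values} if $v(\phi(b))=\min(v(b),r)$ for all $b$. We use saturation as follows: a system of at most $|K|$ polynomial equations over $R$ and conditions of membership in $\fm_R$ is solvable if each finite part is.

\begin{proposition}\label{homogeneous}
Let $\varpi\in\cO_L$ satisfy $r/e\leq v(\varpi)<r$ for some integer $e$. Let $\phi:\cO_L\to R_0$ and $\phi':\cO_L\to R$ be $\cO_K$-homomorphisms with $v(\phi(\varpi))=v(\phi'(\varpi))=v(\varpi)$. Then $\phi'=\psi\circ\phi$ for some value-preserving $\cO_K$-homomorphism $\psi:R_0\to R$.
\end{proposition}

\begin{lemma}\label{values}
Let $M/K$ be algebraic and $\phi:\cO_M\to R$ an $\cO_K$-homomorphism. Suppose that $v(\phi(\varpi))=v(\varpi)$ for some $\varpi\in\cO_M$ with $r/e\leq v(\varpi)<r$. Then $\phi$ preserves values.
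\end{lemma}
\begin{proof}
We may assume that $M/K$ is finite and that its ramification index divides $e$. The value of $\phi(b)$ depends only on $s=v(b)$. Call $s$ \emph{good} if this value is $\min(s,r)$. Sums of good values are good. If $i\geq1$, $is+t<r$, and both $t$ and $is+t$ are good, then $s$ is good. Values from $\cO_K$ are good, so all $s<r/e$ are good.

Let $s$ be at most an integer multiple of $r$. Run Euclid's algorithm on $s$ and $s_0:=v(\varpi)$, stopping at the first remainder $s_{j+1}<r/e$. Each division is possible because the divisor is at least $r/e$. The process stops because remainders are halved every two steps. We have $s_0=is_j+i's_{j+1}$ with $i\geq1$ and $i'\geq0$, so $s_j$ is good. Since $s$ is a sum of copies of $s_j$ and $s_{j+1}$, it is good. Larger values are good by monotonicity.
\end{proof}

\begin{lemma}\label{algebraic}
Let $M/K$ be a henselian valued extension with $|M|=|K|$. Every ring homomorphism $\cO_M\to R$ extends to the valuation ring of the separable closure $\bar M$. If this extension kills $\fa^r_{\bar M}$, it extends to $\cO_{M^{\alg}}$. Such extensions of a local homomorphism are local.
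\end{lemma}
\begin{proof}
By (R1) and saturation, it suffices to extend to a finite free algebra $\cO_M[T_1,\dots,T_n]/(g_1,\dots,g_n)$ of positive rank. Lift the images of the $g_i$ to $\cO_\Omega[T]$. These $n$ equations define an $\cO_\Omega$-algebra whose closed fibre is finite and non-empty. It is therefore flat along that fibre, and it has a non-zero finite flat direct factor. This factor has an $\cO_\Omega$-point, which gives the extension.

The second assertion holds because $\bar M$ is dense in $M^{\alg}$. The third holds because every element of positive value has a power divisible by an element of $\fm_M$.
\end{proof}

\begin{lemma}\label{transcendental}
Let $M\supset K^{\alg}$ be an algebraically closed valued field with $|M|=|K|$. Let $\tau:\cO_M\to R$ be a local homomorphism killing $\fa_M^r$, and let $\xi\in R\smallsetminus\tau(\cO_M)$. Then $v$ extends to $M(t)$ in such a way that $\tau$ extends to a local homomorphism $\cO_{M(t)}\to R$ with $t\mapsto\xi$.
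\end{lemma}
\begin{proof}
Consider the discs $\alpha+b\cO_M$ and $\alpha+b\fm_M$, with $\alpha,b\in\cO_M$ and $b\neq0$. Say that $\xi$ \emph{lies in} such a disc if $\xi-\tau(\alpha)$ belongs to $\tau(b)R$, respectively $\tau(b)\fm_R$. Since $\tau$ is local, this is well defined and passes to larger discs. It forces $\tau(b)\neq0$.

The element $\xi$ cannot lie in two disjoint discs. Suppose it does, with centres $\alpha,\alpha'$, and let $b$ belong to the disc whose ideal is larger. Then $\tau(\alpha-\alpha')\in\tau(b)R$ and $b\in(\alpha-\alpha')\fm_M$, or else $\tau(\alpha-\alpha')\in\tau(b)\fm_R$ and $b\in(\alpha-\alpha')\cO_M$. Either way $\tau(b)\in\tau(b)\fm_R$, so $\tau(b)=0$, a contradiction.

Thus the discs in which $\xi$ lies form a chain. No disc is a finite union of proper subdiscs. So an elementary extension of $M$ contains an element $t$ lying in exactly the same discs as $\xi$. All these discs have $v(b)<r$, so $t\notin M$.

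By factoring rational functions into linear factors, one sees that $\cO_{M(t)}$ is a filtered union of local subrings which it dominates, of one of the following types. Here $u=(t-\alpha)/b$ with $\alpha,b\in\cO_M$.
\begin{enumerate}
\item If the residue field grows: $\cO_M[u]$ localized at $\fm_M\cO_M[u]$, where $u$ has transcendental residue.
\item If $M(t)/M$ is immediate: $\cO_M[u]$ localized at $(\fm_M,u)$, where $v(u)>0$.
\item If the value group grows: $\cO_M[u,w]/(uw-c)$ localized at $(\fm_M,u,w)$, where $0\neq c\in\cO_M$ and $0<v(u)<v(c)$.
\end{enumerate}
By saturation, it suffices to extend $\tau$ to a local homomorphism on each of these rings, with $t\mapsto\xi$. Choose $u'\in R$ with $\tau(b)u'=\xi-\tau(\alpha)$, and use that $t$ and $\xi$ lie in the same discs. In case (1), $u'-\tau(\beta)$ is a unit for all $\beta\in\cO_M$. In cases (2) and (3), $u'\in\fm_R$. In case (3), moreover, $u'\notin\tau(c)R$, so $\tau(c)=u'w'$ for some $w'\in\fm_R$. Sending $u$ to $u'$, and $w$ to $w'$, gives the required homomorphism.
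\end{proof}

\begin{proof}[Proof of Proposition \ref{homogeneous}]
By Lemmas \ref{values} and \ref{algebraic}, $\phi$ and $\phi'$ extend to value-preserving homomorphisms $\tau,\tau':\cO\to R$. Well-order $R_0$. For each element not yet in the image of $\tau$, apply Lemma \ref{transcendental}, pass to the henselization (the ring $R$ is henselian), and apply Lemma \ref{algebraic}. Take unions at limit steps. We obtain an algebraically closed valued field $M\supset K^{\alg}$ with $|M|=|K|$, and a local extension $\tau:\cO_M\to R$ whose image contains $R_0$.

The kernel of $\tau$ is $\fa_M^r$. To see this, let $c\in\cO$ have value $r/2$, and let $b\in\cO_M$ have value less than $r$. If $b$ divides $c$, then $\tau(b)\neq0$. Otherwise $b=cb'$ and $c=b'b''$ with $b''\in\fm_M$. Since $\tau$ is local, $v(\tau(b'))<r/2$, and again $\tau(b)\neq0$.

By model completeness, a finite system of equations over $\cO$ which is solvable in $\cO_M$ is solvable in $\cO$. By saturation, $\tau'$ therefore extends to $\cO_M$ as well. This extension kills $\fa_M^r=c^2\cO_M$. Hence $\psi:=\tau'\circ\tau^{-1}$ is a well-defined $\cO_K$-homomorphism on $R_0$, and $\psi\circ\phi=\phi'$. It preserves the value of $\phi(\varpi)$, so it preserves all values by Lemma \ref{values}.
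\end{proof}

\end{document}
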